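\documentclass[journal,comsoc]{IEEEtran}
\usepackage{amsmath}
\usepackage[cmintegrals]{newtxmath}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Degrees of Freedom of Wide-Band Multi-cell Multiple Access Channels With No CSIT:\\ A Short Proof by Zero Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the $K$-cell multiple access channel with inter-symbol interference and no channel state information at the transmitters (CSIT). Jeon, Lee, and Tandon showed that its sum degrees-of-freedom (DoF) grows linearly with $K$ when the desired links have longer impulse responses than the interfering links. We give a short proof of their theorem for arbitrary link lengths and numbers of users. All users send a burst at the same time and then fall silent, and each base station keeps only the samples that arrive after the interference has ended. These samples determine the desired symbols almost surely, because the matrix that relates the two is the identity when the desired links are suitable pure delays. The proof needs no Fourier transform, cyclic prefix, or successive cancellation. It gives a sum-DoF that is never smaller than the original one and is sometimes larger.
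\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a multi-cell multiple access channel (MAC), several base stations (BSs) listen to their own users over one shared band. When the band is wide, a BS that wants to recover a data symbol must separate it from three kinds of signals:
\begin{itemize}
\item symbols sent in other cells, or inter-cell interference (ICI);
\item symbols of other users in its own cell, or inter-user interference (IUI); and
\item other symbols of the same user, or inter-symbol interference (ISI).
\end{itemize}

Interference alignment deals with ICI by confining it to a small part of the received signal space \cite{CJ08}. In the cellular uplink, alignment can approach one degree of freedom (DoF) per cell as the number of users grows \cite{ST08}. In general, however, alignment relies on channel state information at the transmitters (CSIT). Blind alignment removes this requirement when the channels have suitable coherence patterns \cite{Jafar12}.

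Lee \cite{Lee16} found that unequal lengths of the channel impulse responses (CIRs) also permit blind alignment; see also \cite{LLSP20}. His scheme for the $K$-user interference channel uses a cyclic prefix that makes the interfering links circulant but leaves the desired links non-circulant. Precoding with the discrete Fourier transform (DFT) then aligns the interference. Jeon, Lee, and Tandon \cite{JLT17} extended this scheme to the $K$-cell MAC. Their main theorem covers arbitrary CIR lengths and numbers of users. When all desired links have $L_{\rm D}$ taps, all ICI links have $L_{\rm I}\le L_{\rm D}/2$ taps, and every cell has at least $L_{\rm D}-L_{\rm I}$ users, it gives the sum-DoF
\begin{align}
\left(1-\frac{L_{\rm I}}{L_{\rm D}}\right)K. \nonumber
\end{align}
To our knowledge, theirs is the only existing proof of that theorem. Its hardest step is to find the rank of a matrix that mixes DFT submatrices with the non-circulant parts of the desired links.

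In this paper, we prove the theorem of \cite{JLT17} at full strength by a simpler scheme. If all users stop transmitting at the same moment, the short ICI links fall quiet before the long desired links do. A BS therefore removes ICI just by waiting. What it hears afterwards is a square linear system whose coefficients are the channel taps themselves. One substitution shows that this system is almost surely invertible, and inverting it removes IUI and ISI together.

The ingredients are not new. The idea of exploiting unequal CIR lengths is due to \cite{Lee16,JLT17}. Zero padding is a standard alternative to the cyclic prefix \cite{Muquet02}. Alignment of interference in time slots, by means of propagation delays, appears in \cite{CJ08,GTY11}. Closest to our scheme in spirit is the work of Mutangana and Tandon \cite{MT20}, who obtain secrecy without CSIT from the fact that a burst lasts longer on a link with more taps. Proving that a matrix of convolution blocks has full generic rank, by exhibiting one good choice of taps, is familiar from multichannel deconvolution and filter banks \cite{HB98,SB11}. Our contribution is the observation that these elementary ideas are enough for the whole theorem of \cite{JLT17}.

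\subsubsection*{Notation}
Vectors and matrices are set in boldface. We write ${\bf A}^H$ for the conjugate transpose of ${\bf A}$, $[{\bf A}]_{t,t}$ for its $t$-th diagonal entry, and $(x)^+$ for $\max\{x,0\}$. Logarithms are to base two.

\section{System Model}
We use the model of \cite{JLT17}. There are $K\ge2$ cells, and cell $k$ contains one BS and $U_k\ge1$ users, all with one antenna. User $u$ of cell $i$ is called user $(i,u)$. Its link to BS $k$ has $L_{k,i}\ge1$ taps $h_{i,u}^k[0],\ldots,h_{i,u}^k[L_{k,i}-1]$, and we put $h_{i,u}^k[\ell]=0$ for all other $\ell$. In time slot $n$, BS $k$ observes
\begin{align}\label{eq:model}
y_k[n]=\sum_{i=1}^K\sum_{u=1}^{U_i}\sum_{\ell=0}^{L_{k,i}-1}h_{i,u}^k[\ell]\,x_{i,u}[n-\ell]+z_k[n].
\end{align}
The inputs obey $\mathbb{E}[|x_{i,u}[n]|^2]\le P$, and the noise samples are independent $\mathcal{CN}(0,\sigma^2)$ variables. The largest lengths of the desired and ICI links are
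\begin{align}
L_{\rm D}=\max_k L_{k,k},\qquad L_{\rm I}=\max_k\max_{i\ne k}L_{k,i}. \nonumber
\end{align}

The taps are independent and have continuous distributions. The only consequence of continuity that we use is that a tap takes any given value with probability zero. The taps are constant within a fading block and are redrawn independently between blocks. As in \cite{JLT17}, a block may be as long as the scheme requires. The users know the numbers $L_{k,i}$ and $U_k$ but none of the taps. Each BS also knows the taps from its own users.

{\bf Definition (Sum degrees of freedom):}
Each user has an independent message for its own BS. Let $C_\Sigma(P)$ be the supremum of the sum rates, in bits per slot, at which all messages can be decoded with vanishing error probability. A sum-DoF $d$ is \emph{achievable} if
\begin{align}\label{eq:dof}
\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\log P}\ge d.
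\end{align}

\section{Blind Interference Management\\ by Zero Padding}
The following small case already contains the whole argument.

{\bf Example 1 (Two users per cell):}
Let every desired link have six taps and every ICI link two. In a frame of seven slots, user $(k,u)$ sends $s_{k,u,1}$ in slot 1, sends $s_{k,u,2}$ in slot 2, and is then silent. All ICI has ended by slot 3. Fix a cell $k$, and write $a_\ell=h_{k,1}^k[\ell]$ and $b_\ell=h_{k,2}^k[\ell]$. Apart from noise, the last four samples are
\begin{align}
\begin{bmatrix}y_k[4]\\y_k[5]\\y_k[6]\\y_k[7]\end{bmatrix}
=\begin{bmatrix}
a_3&a_2&b_3&b_2\\
a_4&a_3&b_4&b_3\\
a_5&a_4&b_5&b_4\\
0&a_5&0&b_5
\end{bmatrix}
\begin{bmatrix}s_{k,1,1}\\s_{k,1,2}\\s_{k,2,1}\\s_{k,2,2}\end{bmatrix}. \nonumber
\end{align}
If $a_3=b_5=1$ and the other taps are zero, the matrix is the identity. Its determinant is thus a nonzero polynomial in the taps, so it vanishes with probability zero. Every BS obtains four symbols in seven slots, for a sum-DoF of $4K/7$.

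{\bf Remark 1 (Role of the special taps):}
The choice $a_3=b_5=1$ turns the two links into pure delays, under which the two bursts arrive one after the other. It serves only to show that a polynomial is not identically zero. The actual channel need not be close to it, and it need not lie in the support of the fading distribution.

\section{Main Result}
We now treat arbitrary CIR lengths and numbers of users. The second assertion below is \cite[Theorem~1]{JLT17}.

\begin{thm}\label{thm:main}
For every integer $M\ge1$, the $K$-cell MAC with ISI and no CSIT has the achievable sum-DoF
\begin{align}\label{eq:new}
\max\left\{\sum_{k=1}^K\frac{\min\{U_kM,(L_{k,k}-L_{\rm I})^+\}}{M+L_{\rm D}-1},\,1\right\}.
\end{align}
In particular, with $M_k=\max\big\{\big\lfloor\frac{L_{k,k}-L_{\rm I}}{U_k}\big\rfloor,1\big\}$, it has the achievable sum-DoF
\begin{align}\label{eq:old}
\max\left\{\sum_{k=1}^K\frac{\min\{U_kM_k,(L_{k,k}-L_{\rm I})^+\}}{\max\{L_{\rm D}{-}L_{\rm I}{+}\max_iM_i,\,L_{\rm I}\}+L_{\rm I}-1},\,1\right\}.
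\end{align}
\end{thm}

\begin{IEEEproof}
For $M=\max_iM_i$, each numerator in \eqref{eq:old} is at most the corresponding one in \eqref{eq:new}, and the denominator in \eqref{eq:old} is at least $M+L_{\rm D}-1$. So it suffices to prove the first assertion. Fix $M$ and put
\begin{align}
T=M+L_{\rm D}-1,\quad r_k=\min\{U_kM,(L_{k,k}-L_{\rm I})^+\}. \nonumber
\end{align}
We first achieve $\sum_kr_k/T$, and treat the value one at the end. For the former we may assume $L_{\rm D}>L_{\rm I}$, since otherwise every $r_k$ is zero.

\vspace{0.15cm}
\textbf{Transmission strategy:}
Divide time into frames of $T$ slots, numbered $1,\ldots,T$ within each frame. Since $r_k\le U_kM$, we can write $r_k=\sum_{u=1}^{U_k}m_{k,u}$ with integers $0\le m_{k,u}\le M$. In each frame, user $(k,u)$ sends a burst of $m_{k,u}$ symbols that ends in slot $M$,
\begin{align}\label{eq:burst}
x_{k,u}[M-m_{k,u}+j]=s_{k,u,j},\qquad 1\le j\le m_{k,u},
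\end{align}
and sends zero in the other slots. No link has more than $L_{\rm D}$ taps, so nothing arrives after slot $T$. Hence frames do not interfere with one another.

\vspace{0.15cm}
\textbf{Removal of inter-cell interference:}
No ICI link has more than $L_{\rm I}$ taps, so no ICI arrives after slot $M+L_{\rm I}-1$. Fix a cell $k$ with $r_k\ge1$. Its BS keeps the next $r_k$ samples, $y_k[M+L_{\rm I}-1+t]$ for $1\le t\le r_k$. They lie within the frame because $r_k\le L_{\rm D}-L_{\rm I}$. By \eqref{eq:model} and \eqref{eq:burst}, they form the vector
\begin{align}\label{eq:eff}
\tilde{\bf y}_k={\bf H}_k{\bf s}_k+\tilde{\bf z}_k.
\end{align}
Here $\tilde{\bf z}_k$ is noise, ${\bf s}_k$ lists the symbols $s_{k,u,j}$ in lexicographic order of $(u,j)$, and ${\bf H}_k$ is the $r_k\times r_k$ matrix whose entry in row $t$ and column $(u,j)$ is
\begin{align}\label{eq:entry}
h_{k,u}^k[L_{\rm I}-1+m_{k,u}+t-j].
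\end{align}

\vspace{0.15cm}
\textbf{Decodability:}
We use the following standard fact.
\begin{lem}\label{lem:poly}
A nonzero polynomial, evaluated at independent random variables with continuous distributions, is nonzero with probability one.
\end{lem}
\begin{IEEEproof}
The usual induction is recalled in Appendix~A.
\end{IEEEproof}

The determinant of ${\bf H}_k$ is a polynomial in the taps. To see that it is not the zero polynomial, let $c_0=0$ and $c_u=m_{k,1}+\cdots+m_{k,u}$, and substitute the pure delays
\begin{align}\label{eq:delay}
h_{k,u}^k[\ell]=\begin{cases}1,&\ell=L_{\rm I}-1+c_u,\\0,&\text{otherwise.}\end{cases}
\end{align}
These taps exist, since $0\le c_u\le r_k\le L_{k,k}-L_{\rm I}$. The entry \eqref{eq:entry} now equals one if $t=c_{u-1}+j$ and zero otherwise. But $c_{u-1}+j$ is the position of column $(u,j)$, so ${\bf H}_k$ has become the identity matrix. By Lemma~\ref{lem:poly}, the actual matrix ${\bf H}_k$ is invertible with probability one.

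\vspace{0.15cm}
\textbf{Sum-DoF count:}
BS $k$ knows ${\bf H}_k$ and multiplies \eqref{eq:eff} by its inverse. The $t$-th symbol is then seen alone, in Gaussian noise of variance $\nu=\sigma^2[({\bf H}_k^H{\bf H}_k)^{-1}]_{t,t}$. This variance is almost surely finite, is known to the BS, and does not depend on $P$. Code each of the $r_k$ symbol streams separately across frames. Each stream sees a scalar fading channel known at the receiver, on which every rate below $\mathbb{E}[\log(1+P/\nu)]$ bits per use is achievable without CSIT \cite[Sec.~5.4]{TV05}. For every $c>0$,
\begin{align}
\mathbb{E}[\log(1+P/\nu)]\ge\Pr(\nu\le c)\,\log(1+P/c). \nonumber
\end{align}
Divide by $\log P$, and let $P\to\infty$ and then $c\to\infty$. This shows that each stream carries one DoF per frame.\footnote{The count is the same if the taps stay fixed for a whole codeword. For almost every realization, the preassigned rate $\log(1+P/\log P)$ is below the stream capacity $\log(1+P/\nu)$ once $P$ is large.} Hence $\sum_kr_k/T$ is achievable.

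It remains to achieve the value one, for arbitrary CIR lengths. Let only user $(1,1)$ transmit, in frames of $N$ symbols followed by $L_{\rm D}-1$ zeros. The first $N$ samples of a frame at BS 1 are related to the symbols by a triangular matrix whose diagonal entries equal $h_{1,1}^1[0]$, which is almost surely nonzero. The count above shows that \eqref{eq:dof} holds with $d=N/(N+L_{\rm D}-1)$ for every $N$, and therefore with $d=1$.
\end{IEEEproof}
\vspace{0.2cm}

The result takes a simple form when the links are symmetric.

\begin{cor}[Symmetric ISI]\label{cor:sym}
Suppose that all desired links have $L_{\rm D}$ taps, that all ICI links have $L_{\rm I}<L_{\rm D}$ taps, and that $U_k\ge L_{\rm D}-L_{\rm I}$ for all $k$. Then the sum-DoF $(1-L_{\rm I}/L_{\rm D})K$ is achievable without CSIT.
\end{cor}
\begin{IEEEproof}
Take $M=1$ in \eqref{eq:new}.
\end{IEEEproof}
\vspace{0.1cm}

This is \cite[Corollary~1]{JLT17} without its hypothesis $L_{\rm D}\ge2L_{\rm I}$.

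\vspace{0.1cm}
{\bf Remark 2 (Comparison with the proof in \cite{JLT17}):}
Three parts of the original proof are replaced.
\begin{itemize}
\item There, ICI is removed by a cyclic prefix, DFT precoding, the diagonalization of circulant matrices, and a projection. Here, the BS discards the first samples of each frame.
\item There, decodability rests on splitting each desired link into circulant and non-circulant parts, a factorization of the effective channel, Frobenius' rank inequality, and an independence property of DFT submatrices. Here, it rests on the substitution \eqref{eq:delay}, which handles all users and symbols at once.
\item There, consecutive subblocks overlap, so they are decoded by successive cancellation, and their number is sent to infinity. Here, frames do not overlap.
\end{itemize}

\vspace{0.1cm}
{\bf Remark 3 (Comparison of the sum-DoF):}
The value \eqref{eq:new} can exceed \eqref{eq:old} for two reasons, which we illustrate with symmetric links and $K\ge7$. First, the frame can be shorter. For $L_{\rm D}=5$ and $L_{\rm I}=4$, \eqref{eq:old} equals $K/7$, whereas $M=1$ gives $K/5$. Second, the users of a cell may send unequal numbers of symbols. For $L_{\rm D}=7$, $L_{\rm I}=2$, and three users per cell, \eqref{eq:old} equals $3K/7$, whereas $M=2$ gives $5K/8$.

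\section{Discussions}
The scheme adapts directly to ICI links with a propagation delay, which are studied through examples in \cite[Sec.~V]{JLT17}. Suppose that the taps of all ICI links vanish outside a known set $\mathcal{I}\subseteq\{0,\ldots,L_{\rm I}-1\}$. Let $\mathcal{D}_k=\{0,\ldots,L_{k,k}-1\}\setminus\mathcal{I}$ and $q_k=\min\{U_k,|\mathcal{D}_k|\}$.

Use frames of $\max\{L_{\rm D},L_{\rm I}\}$ slots, and let $q_k$ users of cell $k$ send one symbol each in slot 1. For $\ell\in\mathcal{D}_k$, slot $\ell+1$ is free of ICI. Any $q_k$ such slots give a square matrix whose entries $h_{k,u}^k[\ell]$ are distinct taps. Its determinant is a nonzero polynomial, so Lemma~\ref{lem:poly} and the count in Section IV give the achievable sum-DoF
\begin{align}\label{eq:prop}
\frac{\sum_{k=1}^K q_k}{\max\{L_{\rm D},L_{\rm I}\}}.
\end{align}

Both examples of \cite[Sec.~V]{JLT17} have three users per cell and five taps on every desired link. In the first, $\mathcal{I}=\{2,3\}$, and \eqref{eq:prop} gives $3K/5$ in place of $3K/7$. In the second, $\mathcal{I}=\{3,4,5,6\}$, and part of the ICI is treated there as noise. In that case \eqref{eq:prop} gives $3K/7$ with no residual ICI.

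\section{Conclusion}
We proved the sum-DoF theorem of \cite{JLT17} from two facts. The tail of a burst is free of ICI when the desired links outlast the interfering ones, and pure delays can place the bursts of different users side by side in that tail. Like the original theorem, Theorem~\ref{thm:main} is an achievability result. We do not claim that \eqref{eq:new} is optimal, and we have not compared the two schemes at finite signal-to-noise ratio.

\appendices
\section{Proof of Lemma~\ref{lem:poly}}
We use induction on the number $n$ of variables. For $n=0$, the polynomial is a nonzero constant. For $n\ge1$, view it as a polynomial in the last variable $X_n$. Its leading coefficient is a nonzero polynomial in $X_1,\ldots,X_{n-1}$, and so is almost surely nonzero. Given such values of $X_1,\ldots,X_{n-1}$, the polynomial has finitely many roots. Since $X_n$ is independent of the other variables and has a continuous distribution, it equals one of these roots with probability zero.

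\end{document}
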